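\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\underline u}

\title[The Monge-Amp\`ere equation on convex polygons]{A barrier proof of the global $C^{2,\alpha}$ estimates for the Monge-Amp\`ere equation on convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le and Savin proved that the solution of the non-degenerate Monge-Amp\`ere equation on a convex polygon is $C^{2,\alpha}$ up to the boundary whenever the Dirichlet problem has a convex $C^2$ strict subsolution. We give a short proof of this theorem. The estimate at a vertex comes from comparison with two explicit functions, with no blow-up and no Liouville theorem.
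\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This paper gives a direct proof of the global $C^{2,\alpha}$ estimates of Le and Savin \cite{LS} for the Dirichlet problem
\begin{equation}\label{DP}
\det D^2u=f\quad\text{in }\Om,\qquad u=\varphi\quad\text{on }\p\Om,
\end{equation}
where $\Om\subset\R^2$ is a bounded convex polygon and $f>0$.

On smooth, uniformly convex domains, the boundary regularity theory for \eqref{DP} goes back to Ivochkina \cite{I}, Krylov \cite{K} and Caffarelli-Nirenberg-Spruck \cite{CNS}. H\"older continuous right hand sides were treated by Trudinger-Wang \cite{TW} and by Savin \cite{S}. Guan-Spruck \cite{GS} and Guan \cite{G} replaced the convexity of a smooth domain by the existence of a subsolution. Polygons were first treated in \cite{LS}. Huang and Shen then obtained asymptotic expansions at a vertex \cite{HS1} and extended the theory to polytopes in all dimensions \cite{HS2}.

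By a solution of \eqref{DP} we mean a convex Aleksandrov solution in $C(\ov\Om)$. We write $\varphi\in C^{2,\beta}(\p\Om)$ if $\varphi$ is continuous and is $C^{2,\beta}$ on each closed edge, and we denote by $V$ the set of vertices. The theorem to be proved is \cite[Theorem 1.1]{LS}.

\begin{thm}[Le-Savin]\label{T1}
Let $\Om\subset\R^2$ be a bounded convex polygon, $\beta\in(0,1)$, $0<f\in C^\beta(\ov\Om)$ and $\varphi\in C^{2,\beta}(\p\Om)$. Suppose that some convex function $\ub\in C^2(\ov\Om)$ satisfies
$$\det D^2\ub>f\quad\text{in }\ov\Om,\qquad \ub=\varphi\quad\text{on }\p\Om.$$
Then the solution $u$ of \eqref{DP} belongs to $C^{2,\alpha}(\ov\Om)$ for some $\alpha>0$.

More precisely, let $M$ be an upper bound for $1/\min f$, $\|f\|_{C^\beta(\ov\Om)}$, $\|\varphi\|_{C^{2,\beta}(\p\Om)}$ and $\|\ub\|_{C^2(\ov\Om)}$. Fix $0<\delta<\min_V(\det D^2\ub-f)$, and let $\rho>0$ be such that
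\begin{equation}\label{gap}
\det D^2\ub\ge f+\delta\quad\text{in }\ov\Om\cap B_\rho(z)\text{ for every }z\in V.
\end{equation}
Then $\alpha$ depends only on $\Om,\beta,M,\delta$, and $\|u\|_{C^{2,\alpha}(\ov\Om)}\le C(\Om,\beta,M,\delta,\rho)$.
\end{thm}

\begin{rem}\label{R1}
Condition \eqref{gap} is not an extra hypothesis. It holds by continuity, with $\rho$ controlled by the other data and the modulus of continuity of $D^2\ub$. That modulus is not among the quantities listed in \cite[Theorem 1.1]{LS}, although the proof there uses it through the Taylor expansion of $\ub$ at a vertex. It has to be understood as part of the data: Example \ref{Ex} shows that no bound for the norm in terms of $\Om,\beta,M,\delta$ alone is possible.
\end{rem}

The difficulty of the theorem lies at the vertices. After a normalization, $\Om$ is the first quadrant near a vertex, and $\varphi$ agrees with $|x|^2/2$ to second order. Two quadratic polynomials are compatible with these data, namely
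$$P^\pm=\tfrac12|x|^2\pm\sqrt{1-f(0)}\,x_1x_2 .$$
One has to show that $u$ approaches $P^+$, and that it does so at a H\"older rate.

In \cite{LS} the limit is identified by blowing up and classifying the global solutions in the quadrant. The rate is obtained by an iteration based on harmonic approximation. In \cite[Section 3]{HS2} the blow-up limit is identified by a Liouville theorem, which is proved by sliding quadratic polynomials and blowing up again. Once $u=P^++o(|x|^2)$ is known, the rate follows there from barriers built from an eigenfunction on a larger cone.

We obtain the limit and the rate together, from the inequalities
\begin{equation}\label{idea}
(1-t)P^++t\,\ub-\gamma t|x|^2\ \le\ u\ \le\ P^++t\,x_1x_2+\gamma t|x|^2,\qquad t=(|x|/r)^\gamma,
\end{equation}
in a ball $B_r$ around the vertex. If $t\in(0,1]$ were a constant and $\gamma$ were zero, the left side would be a strict subsolution and the right side a strict supersolution, each with a margin proportional to $t$. The terms that this ignores are of size $\gamma t$. So the margin survives when $\gamma$ is small, all the way from $t=1$ down to $t=0$.

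The normalization, the polynomial $P^+$, the upper bound for $u$ by convexity, and the plan of treating the vertices first are taken from \cite{LS}. The closest earlier argument is the sliding in \cite{HS2}: one may view \eqref{idea} as performing such a sliding along the radial variable, on the solution itself. Combining a subsolution with the concavity of the operator to build barriers is a familiar idea from \cite{GS,G}. We neither use nor reprove the classification of global solutions in \cite{LS}.

Section \ref{S2} recalls the two known estimates that we need, one in a disk and one in a half-disk. Both earlier proofs rely on them as well. Section \ref{S3} proves \eqref{idea}. Section \ref{S4} deduces Theorem \ref{T1} by a standard scaling argument and ends with the example.

\section{Interior and boundary estimates}\label{S2}

The first result is Caffarelli's interior estimate \cite{C}. In the plane it requires no strict convexity assumption, because the modulus of convexity is controlled by the theorem of Aleksandrov and Heinz; see \cite{H,F} and \cite[Section 2.2]{L}.

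\begin{thm}\label{int}
Let $v$ be a convex solution of $\det D^2v=g$ in $B_1\subset\R^2$, with $|v|\le L$, $g\ge1/L$ and $\|g\|_{C^\beta}\le L$. Then $\|v\|_{C^{2,\beta}(B_{1/2})}\le C(L,\beta)$.
\end{thm}

The second is Savin's pointwise boundary estimate \cite[Theorems 1.1 and 7.1]{S}, in the special case of the half-disk $B_1^+=B_1\cap\{x_2>0\}$.

\begin{thm}\label{bdr}
Let $v\in C(\ov{B_1^+})$ be a convex solution of $\det D^2v=g$ in $B_1^+$, with $0\le v\le L$, $g\ge 1/L$ and $\|g\|_{C^\beta}\le L$. Assume that
\begin{itemize}
\item[(i)] $v(0)=0$, and there is no $\eps>0$ such that $v\ge\eps x_2$ in $B_1^+$;
\item[(ii)] $L^{-1}|x|^2\le v\le L|x|^2$ on $\p B_1^+\cap\{x_2\le 1/L\}$;
\item[(iii)] $|v(x_1,0)-ax_1^2|\le L|x_1|^{2+\beta}$ for some constant $a$ and all $|x_1|\le1$.
\end{itemize}
Then there is a quadratic polynomial $R$ with $|D^2R|\le C$ and $|v-R|\le C|x|^{2+\beta}$ in $B_1^+$, where $C=C(L,\beta)$.
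\end{thm}

From now on we are in the setting of Theorem \ref{T1}. After a rescaling $\lambda^{-2}u(\lambda x)$ we may assume that $\Om$ has diameter $1$. A positive constant is called \emph{universal} if it depends only on $\Om,\beta,M,\delta$. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are universal.

By Theorem \ref{int}, $u\in C^2(\Om)$. We can therefore use the comparison principle in its most elementary form. If $U\subset\Om$ is open and $w\in C^2(U)\cap C(\ov U)$, then
\begin{equation}\label{MP}
\begin{aligned}
\det D^2w<f\text{ in }U,\quad w\ge u\text{ on }\p U\quad&\Longrightarrow\quad w\ge u\text{ in }U,\\
D^2w\ge0\text{ and }\det D^2w>f\text{ in }U,\quad w\le u\text{ on }\p U\quad&\Longrightarrow\quad w\le u\text{ in }U.
\end{aligned}
\end{equation}
Indeed, otherwise an interior extremum of $w-u$ would give $0\le D^2u\le D^2w$ in the first case and $0\le D^2w\le D^2u$ in the second. Either inequality contradicts the assumption on $\det D^2w$.

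From \eqref{MP}, the convexity of $u$, and the bounds $\det D^2\ub\ge 1/M$ and $|D^2\ub|\le C$, we get
\begin{equation}\label{basic}
\ub\le u\le\max\varphi,\qquad cI\le D^2\ub\le CI\qquad\text{in }\ov\Om.
\end{equation}

\section{Pointwise $C^{2,\alpha}$ estimates at a vertex}\label{S3}

For $y\in\ov\Om$, we say that $u\in C^{2,\gamma}(y)$ \emph{with constant $K$} if there is a polynomial $P_y$ of degree at most two such that
$$|D^2P_y|\le K,\qquad |u(x)-P_y(x)|\le K|x-y|^{2+\gamma}\quad\text{for all }x\in\ov\Om.$$

\begin{propo}\label{vertex}
There is a universal $\gamma\in(0,\beta]$ such that $u\in C^{2,\gamma}(z)$ at every vertex $z$, with a constant depending only on $\Om,\beta,M,\delta,\rho$.
\end{propo}

\begin{proof}
{\it Step 1: Normalization.} Move $z$ to the origin and subtract the tangent plane of $\ub$ at $0$ from $u$, $\ub$ and $\varphi$. Next make a linear change of variables so that the two edges at $0$ lie on the positive axes and $\ub_{11}(0)=\ub_{22}(0)=1$. By \eqref{basic} this map and its inverse have universally bounded norms, so $M,\delta,\rho$ change only by universal factors.

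Let $Q=\{x_1>0,\ x_2>0\}$ and $r_0=c\min\{\rho,1\}$ with $c$ small. In $B_{2r_0}$ the domain $\Om$ coincides with $Q$, inequality \eqref{gap} holds, and
\begin{equation}\label{data}
|f-f(0)|\le C|x|^\beta\quad\text{in }Q,\qquad \big|\varphi-\tfrac12|x|^2\big|\le C|x|^{2+\beta}\quad\text{on }\p Q.
\end{equation}
Since $f(0)+\delta\le\det D^2\ub(0)\le\ub_{11}(0)\,\ub_{22}(0)=1$, we can define
\begin{equation}\label{P}
s:=\sqrt{1-f(0)}\ge\sqrt\delta,\qquad P:=\tfrac12|x|^2+s\,x_1x_2.
\end{equation}
The matrix $D^2P$ has trace $2$ and determinant $f(0)\ge c$, so $cI\le D^2P\le 2I$.

\smallskip\noindent
{\it Step 2: The barriers.} Let $\gamma\in(0,\beta]$ be small, to be fixed below. The constants $c$, $C$ in this proof do not depend on $\gamma$. Set
$$r:=\min\{r_0,\gamma^{2/\beta}\},\qquad U:=Q\cap B_r,\qquad t(x):=(|x|/r)^\gamma,$$
so that $0<t<1$ in $U$, and define
$$w^+:=P+t\,(x_1x_2+\gamma|x|^2),\qquad w^-:=P+t\,(\ub-P-\gamma|x|^2).$$
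In $\ov U$ we have $|x|^\beta\le r^\beta t\le\gamma^2t$. For small $\gamma$, \eqref{data} therefore gives
\begin{equation}\label{small}
|f-f(0)|\le\gamma t\quad\text{in }U,\qquad|\varphi-P|\le\gamma t|x|^2\quad\text{on }\p Q\cap\ov{B_r}.
\end{equation}

\smallskip\noindent
{\it Step 3: $w^-\le u\le w^+$ on $\p U$.} On the two straight sides, $x_1x_2=0$ and $u=\ub=\varphi$. By \eqref{small},
$$w^+=P+\gamma t|x|^2\ge\varphi,\qquad w^-=\varphi+(1-t)(P-\varphi)-\gamma t|x|^2\le\varphi.$$
On the arc $|x|=r$ we have $t=1$, so $w^-\le\ub\le u$. A point $x$ of the arc lies on the segment joining $(x_1+x_2,0)$ to $(0,x_1+x_2)$. The convexity of $u$ and \eqref{data} give, for small $\gamma$,
$$u(x)\le\tfrac12(x_1+x_2)^2+Cr^{2+\beta}\le\tfrac12|x|^2+x_1x_2+C\gamma^2|x|^2\le w^+(x).$$

\smallskip\noindent
{\it Step 4: The differential inequalities in $U$.} We have $|x||Dt|+|x|^2|D^2t|\le C\gamma t$. Hence, if $h\in C^2(\ov U)$ vanishes at $0$ together with its gradient and $|D^2h|\le C$, then
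$$D^2(th)=t\,D^2h+Dt\otimes Dh+Dh\otimes Dt+h\,D^2t=t\,D^2h+O(\gamma t).$$
Applying this to the two barriers, we find
$$D^2w^+=\begin{pmatrix}1&s+t\\ s+t&1\end{pmatrix}+O(\gamma t),\qquad D^2w^-=N+O(\gamma t),\quad N:=(1-t)D^2P+t\,D^2\ub.$$
By \eqref{P} and \eqref{small},
$$\det D^2w^+\le1-(s+t)^2+C\gamma t\le f(0)-2st+C\gamma t\le f-(2\sqrt\delta-C\gamma)\,t.$$
For the lower barrier, note that $cI\le N\le CI$. The concavity of $\sqrt{\det}$ on positive matrices, \eqref{gap} and \eqref{small} give
$$\sqrt{\det N}\ge(1-t)\sqrt{f(0)}+t\sqrt{f+\delta}\ge\sqrt f+(c-C\gamma)\,t,$$
and $\det D^2w^-\ge\det N-C\gamma t$. We now fix $\gamma$ small and universal, so that Steps 2 and 3 apply and
$$\det D^2w^+<f<\det D^2w^-,\qquad D^2w^->0\qquad\text{in }U.$$

By Step 3 and \eqref{MP}, $w^-\le u\le w^+$ in $U$. Consequently
$$|u-P|\le Ct|x|^2=Cr^{-\gamma}|x|^{2+\gamma}\quad\text{in }\ov U.$$
In the rest of $\ov\Om$ we have $|u-P|\le C\le Cr^{-2-\gamma}|x|^{2+\gamma}$. Returning to the original coordinates finishes the proof.
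\end{proof}

\section{Proof of the global $C^{2,\alpha}$ estimates}\label{S4}

It remains to carry the pointwise estimate from the vertices to the edges, and from the edges to the interior. One lemma does both.

If $y\in\ov\Om$ and $0<h\le1$, then $\Om\cap B_h(y)$ contains $y+h(\Om-y)$, and hence a disk of radius $ch$. By scaling and the equivalence of norms in finite dimensions, every polynomial $R$ of degree at most two satisfies
\begin{equation}\label{poly}
|R(y)|+h|DR(y)|+h^2|D^2R|\le C\sup_{\Om\cap B_h(y)}|R|.
\end{equation}

\begin{lemma}\label{prop}
Let $(Z,Y)$ be either $(V,\p\Om)$ or $(\p\Om,\ov\Om)$. Let $\gamma\in(0,\beta]$ and $\gamma':=\beta\gamma/12$. If $u\in C^{2,\gamma}(z)$ with constant $K$ for all $z\in Z$, then $u\in C^{2,\gamma'}(y)$ for all $y\in Y$, with a constant depending only on $K$ and universal quantities.
\end{lemma}

\begin{proof}
In this proof $C$ may also depend on $K$. Since $\Om$ has diameter $1$, there is nothing to prove for $y\in Z$. Let $y\in Y\setminus Z$, let $z$ be a point of $Z$ nearest to $y$, and put $r:=\kappa|y-z|$. For a small $\kappa=\kappa(\Om)\in(0,1)$, the set $\Om\cap B_r(y)$ is a half-disk centered at $y$ when $Z=V$, and a full disk when $Z=\p\Om$.

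\smallskip\noindent
{\it Step 1: An expansion at scale $r$.} We claim that there is a quadratic polynomial $P_y$ with
\begin{equation}\label{loc}
|D^2P_y|\le C,\qquad|u-P_y|\le Cr^{-\beta}|x-y|^{2+\beta}\quad\text{in }\Om\cap B_r(y).
\end{equation}
For an affine function $\ell$ to be chosen, let
$$v(x):=r^{-2}(u-\ell)(y+rx).$$
Then $\det D^2v=g$, where $g(x)=f(y+rx)$ satisfies $g\ge1/M$ and $\|g\|_{C^\beta}\le M$. It suffices to find a quadratic polynomial $R$ with $|D^2R|\le C$ and $|v-R|\le C|x|^{2+\beta}$ in the unit disk or half-disk.

In the case of a disk, let $\ell$ be the tangent plane of $P_z$ at $z$. Then $|u-\ell|\le C|x-z|^2$, so $|v|\le C$ in $B_1$. By Theorem \ref{int}, we can take for $R$ the second order Taylor polynomial of $v$ at $0$.

In the case of a half-disk, rotate so that $v$ is defined in $B_1^+$, and let $\ell$ be the tangent plane of $\ub$ at $y$. Since $u=\ub$ on the two edges through the vertex $z$, the functions $P_z$ and $\ub$ have the same value and gradient at $z$. Hence $0\le u-\ub\le C|x-z|^2$. Together with \eqref{basic} and the regularity of $\varphi$, this gives
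$$c|x|^2\le v\le C\quad\text{in }\ov{B_1^+},\qquad|v(x_1,0)-ax_1^2|\le C|x_1|^{2+\beta},\qquad a:=\tfrac12\ub_{11}(y)\le C.$$
Let $\mu$ be the largest number such that $v\ge\mu x_2$ in $B_1^+$. Then $0\le\mu\le v(0,1)\le C$. For large $L$, the function $v-\mu x_2$ satisfies the hypotheses of Theorem \ref{bdr}. Indeed, (i) holds by the choice of $\mu$. On the flat side the function equals $v$, which gives (ii) and (iii) there. On the part of the arc where $x_2\le1/L$, it lies between $c-C/L\ge1/L$ and $C\le L$, which completes (ii). Theorem \ref{bdr} now yields $R$, and \eqref{loc} follows.

\smallskip\noindent
{\it Step 2: Matching the expansions at $y$ and $z$.} Let $\theta:=\gamma/6$ and $h:=r^{1+\theta}\le r$. For $x\in\ov\Om$ write $\sigma:=|x-y|\le1$.

If $\sigma\le h$, then $\sigma/r\le\sigma^{\theta/(1+\theta)}\le\sigma^{\theta/2}$. Since $\gamma'=\beta\theta/2$, \eqref{loc} gives
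\begin{equation}\label{near}
|u-P_y|\le C\sigma^{2+\gamma'}\qquad\text{for }\sigma\le h.
\end{equation}
For any $x\in\ov\Om$ we have $|x-z|\le\sigma+Cr\le C\max\{\sigma,h\}^{1/(1+\theta)}$. Since $(2+\gamma)/(1+\theta)\ge2+\gamma/2\ge2+\gamma'$, the expansion at $z$ gives
\begin{equation}\label{far}
|u-P_z|\le C\max\{\sigma,h\}^{2+\gamma'}\qquad\text{in }\ov\Om.
\end{equation}
By \eqref{near} and \eqref{far}, $|P_y-P_z|\le Ch^{2+\gamma'}$ in $\Om\cap B_h(y)$. Then \eqref{poly} shows that
$$|P_y-P_z|\le Ch^{\gamma'}\sigma^2\le C\sigma^{2+\gamma'}\qquad\text{for }\sigma\ge h.$$
Adding this to \eqref{far}, we see that the bound in \eqref{near} holds for $\sigma\ge h$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\gamma$ be the exponent in Proposition \ref{vertex}, and set $\alpha:=\beta^2\gamma/144$, which is universal. Apply Lemma \ref{prop} first with $Z=V$ and then with $Z=\p\Om$. We obtain $u\in C^{2,\alpha}(y)$ for every $y\in\ov\Om$, with a constant $K=K(\Om,\beta,M,\delta,\rho)$. For $y\in\Om$ we have $D^2u(y)=D^2P_y$, so $|D^2u|\le K$ in $\Om$.

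Let $y,y'\in\Om$ be distinct and put $h:=|y-y'|$. Comparing both polynomials with $u$ gives $|P_y-P_{y'}|\le9Kh^{2+\alpha}$ in $\Om\cap B_h(y)$. By \eqref{poly},
$$|D^2u(y)-D^2u(y')|\le CK|y-y'|^\alpha.$$
Since $u$ is bounded by \eqref{basic}, it follows that $u\in C^{2,\alpha}(\ov\Om)$ with the stated estimate.
\end{proof}

We close with the example promised in Remark \ref{R1}. It exploits the instability of $P^-$, which was observed in \cite{LS}.

\begin{example}\label{Ex}
Let $\Om=(0,1)^2$ and $P_0=\frac12(|x|^2-x_1x_2)$, so that $\det D^2P_0=\frac34$ and $0\le P_0\le\frac12$ in $\Om$. For small $\eps>0$, let $u_\eps$ solve \eqref{DP} with $f=\frac34-\eps$ and $\varphi=P_0$. The solution exists because the boundary data extend to a convex function \cite{Ha}. By \eqref{MP},
$$P_0\le u_\eps\le(1-2\eps)P_0+\eps,$$
so $u_\eps\to P_0$ uniformly as $\eps\to0$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. For small $\tau>0$ define
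$$\ub:=P_0+\frac12\sum_{z\in V}\chi\big(\tau\log(2|x-z|)\big)\,(x_1-z_1)(x_2-z_2).$$
The terms of the sum are smooth, vanish on $\p\Om$, and have disjoint supports. At each point,
$$D^2\ub=\begin{pmatrix}1&-b\\-b&1\end{pmatrix}+O(\tau)\qquad\text{for some }b\in[0,\tfrac12],$$
with an absolute constant in $O(\tau)$, and $D^2\ub=I$ at the vertices. If $\tau$ is a small enough multiple of $\eps$, then $\ub$ is a convex strict subsolution. Thus Theorem \ref{T1} applies with $\delta=\frac14$ and with $M$ independent of $\eps$.

The normalization in the proof of Proposition \ref{vertex} already holds at the origin. By \eqref{P},
$$(u_\eps)_{12}(0)=\sqrt{\tfrac14+\eps}>\tfrac12,\qquad\text{whereas}\qquad(P_0)_{12}=-\tfrac12.$$
So no sequence $u_{\eps_k}$ with $\eps_k\to0$ converges in $C^2(\ov\Om)$. By the Arzel\`a-Ascoli theorem, $\|u_\eps\|_{C^{2,\alpha}(\ov\Om)}\to\infty$ for every fixed $\alpha>0$.
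\end{example}

\begin{thebibliography}{CNS}

\bibitem[C]{C} L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, \emph{Ann. of Math.} 131 (1990), 135--150.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations I. Monge-Amp\`ere equation, \emph{Comm. Pure Appl. Math.} 37 (1984), 369--402.

\bibitem[F]{F} A. Figalli, \emph{The Monge-Amp\`ere equation and its applications}, Zurich Lectures in Advanced Mathematics, EMS, 2017.

\bibitem[G]{G} B. Guan, The Dirichlet problem for Monge-Amp\`ere equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature, \emph{Trans. Amer. Math. Soc.} 350 (1998), 4955--4971.

\bibitem[GS]{GS} B. Guan and J. Spruck, Boundary-value problems on $S^n$ for surfaces of constant Gauss curvature, \emph{Ann. of Math.} 138 (1993), 601--624.

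\bibitem[Ha]{Ha} D. Hartenstine, The Dirichlet problem for the Monge-Amp\`ere equation in convex (but not strictly convex) domains, \emph{Electron. J. Differential Equations} 2006, No. 138.

\bibitem[He]{H} E. Heinz, On elliptic Monge-Amp\`ere equations and Weyl's embedding problem, \emph{J. Analyse Math.} 7 (1959), 1--52.

\bibitem[HS1]{HS1} G. Huang and W. Shen, The Monge-Amp\`ere equation in cones and polygonal domains, arXiv:2312.01405.

\bibitem[HS2]{HS2} G. Huang and W. Shen, Global regularity for the Dirichlet problem of Monge-Amp\`ere equation in convex polytopes, arXiv:2504.12987.

\bibitem[I]{I} N. M. Ivochkina, A priori estimate of $\|u\|_{C^2(\ov\Om)}$ for convex solutions of the Dirichlet problem for the Monge-Amp\`ere equation, \emph{Zap. Nauchn. Sem. LOMI} 96 (1980), 69--79.

\bibitem[K]{K} N. V. Krylov, Boundedly inhomogeneous elliptic and parabolic equations in a domain, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 47 (1983), 75--108.

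\bibitem[LS]{LS} N. Q. Le and O. Savin, Global $C^{2,\alpha}$ estimates for the Monge-Amp\`ere equation on polygonal domains in the plane, \emph{Amer. J. Math.} 145 (2023); arXiv:1910.03541.

\bibitem[L]{L} J. Liu, Interior $C^2$ estimate for Monge-Amp\`ere equation in dimension two, \emph{Proc. Amer. Math. Soc.} 149 (2021); arXiv:2007.11297.

\bibitem[S]{S} O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation, \emph{J. Amer. Math. Soc.} 26 (2013), 63--99.

\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang, Boundary regularity for the Monge-Amp\`ere and affine maximal surface equations, \emph{Ann. of Math.} 167 (2008), 993--1028.

\end{thebibliography}

\end{document}
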